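\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ub}{\overline u}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}

\title[Optimal decay under periodic perturbations]{Optimal decay and asymptotic profile for planar rarefaction waves of scalar viscous conservation laws under periodic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

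\begin{document}

\begin{abstract}
A planar viscous rarefaction wave of a scalar viscous conservation law in $\R^n$ is perturbed by a bounded function of zero average, periodic with respect to an arbitrary lattice. We prove that the perturbation decays in $L^\infty$ at the rate $t^{-1}$, which improves the rate $t^{-1/2}$ of Huang and Yuan, and that its leading term is a level-dependent shift of the wave. For the lattice $\Z^n$ and every admissible flux, the rate $t^{-1}$ is attained by all nonzero one-dimensional perturbations and by an open dense set of multi-dimensional ones. Any faster decay is exponential. The lower bounds come from a unique continuation theorem at $t=+\infty$.
\end{abstract}

\maketitle

\textbf{\small AMS Subject Classification}: {\small 35B40, 35B60, 35L65}

{\small Keywords: planar rarefaction wave, periodic perturbation, optimal decay rate, unique continuation}

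\section{Introduction}

This paper deals with bounded solutions of the scalar viscous conservation law
\begin{equation}\label{eq}
\p_t u+\dv f(u)=\Delta u,\qquad t>0,\quad x=(x_1,x')\in\R^n,
\end{equation}
where $n\ge1$ and $f=(f_1,\dots,f_n)$ is smooth. We fix states $\ub_l<\ub_r$ and assume that
\begin{equation}\label{convex}
f_1''>0\quad\text{on } I:=[\ub_l,\ub_r].
\end{equation}
Put $\lambda_l=f_1'(\ub_l)$ and $\lambda_r=f_1'(\ub_r)$. For the inviscid equation, the two states are joined by the centered rarefaction wave $u^R$, which equals $(f_1')^{-1}(x_1/t)$ in the fan $\lambda_lt\le x_1\le\lambda_rt$ and is constant on each side of it.

The stability of this wave under localized perturbations goes back to Il'in and Ole\u{\i}nik \cite{IO}. Rates in one dimension were found in \cite{Har,HN}, and planar waves in several dimensions were treated in \cite{Xin,Ito,NN,KNN}. For periodic perturbations, Xin, Yuan and Yuan \cite{XYY} proved uniform convergence when $n=1$. Huang and Yuan \cite{HY} then obtained, in several dimensions, convergence to the viscous rarefaction wave at the rate $t^{-1/2}$ for perturbations in $H^{[n/2]+2}(\T^n)$, where $\T^n=\R^n/\Z^n$. Later, Hou and Xu \cite{HX} proved the rate $t^{-1/2+\epsilon}$ for a composite of rarefaction and contact waves, with exponential decay of the non-zero modes. For systems, see \cite{HXY} on periodic perturbations and \cite{HHLX} on decay rates for localized ones. To our knowledge, $t^{-1/2}$ has remained the best rate for the problem of \cite{HY}. Our aim is to find the true rate and the leading term of the perturbation.

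\medskip

As in \cite{HY}, the viscous rarefaction wave $U(x_1,t)$, denoted there by $\tilde u^R$, is defined by
\begin{equation}\label{wave}
\p_tU+\p_1f_1(U)=\p_1^2U,\qquad
U(x_1,0)=U_0(x_1):=\frac{\ub_l+\ub_r}2+\frac{\ub_r-\ub_l}2\tanh x_1 .
\end{equation}
Let $\Gamma\subset\R^n$ be any lattice of rank $n$, and let $\T_\Gamma=\R^n/\Gamma$. We prescribe
\begin{equation}\label{ic}
u(x,0)=U_0(x_1)+w_0(x),\qquad w_0\in L^\infty(\T_\Gamma),\qquad \int_{\T_\Gamma}w_0\,dx=0 .
\end{equation}
The lattice need not be aligned with the wave, so $u$ need not be periodic in $x'$. The main results are the following two theorems.

\begin{Thm}\label{Thm-main}
Assume \eqref{convex}. The unique bounded solution of \eqref{eq}, \eqref{ic} satisfies
\begin{equation}\label{rate}
\norm{(u-U)(t)}_{L^\infty(\R^n)}\le \frac{C\norm{w_0}_{L^\infty}}{1+t},\qquad t>0,
\end{equation}
where $C$ depends only on $f$, $I$, $\Gamma$ and an upper bound for $\norm{w_0}_{L^\infty}$. Moreover, there is a continuous function $\gamma:I\to\R$ such that
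\begin{equation}\label{profile}
\lim_{t\to\infty}t\,\norm{\big(u-U-\gamma(U)\p_1U\big)(t)}_{L^\infty(\R^n)}=0,
\end{equation}
and
\begin{equation}\label{ell}
\ell(w_0):=\lim_{t\to\infty}t\,\norm{(u-U)(t)}_{L^\infty(\R^n)}=\max_{c\in I}\frac{|\gamma(c)|}{f_1''(c)} .
\end{equation}
\end{Thm}

\begin{Thm}\label{Thm-sharp}
Assume \eqref{convex}, and let $\Gamma=\Z^n$.
\begin{itemize}
\item[(i)] If $w_0\ne0$ depends only on $x_1$, then $\ell(w_0)>0$.
\item[(ii)] Let $X$ be the subspace of functions of zero average in $L^\infty(\T^n)$, or in $H^k(\T^n)$ with $k>n/2$. Then $\ell>0$ on an open dense subset of $X$.
\item[(iii)] If $\ell(w_0)=0$, then $\norm{(u-U)(t)}_{L^\infty(\R^n)}=O(e^{-\kappa t})$ for every $\kappa<4\pi^2$.
\end{itemize}
\end{Thm}

\begin{Rem}
The exponent in \eqref{rate} is thus optimal for every flux satisfying \eqref{convex} and in every dimension. When $n=1$, every nonzero perturbation decays exactly like $t^{-1}$. When $n\ge2$, we do not know whether the exponential alternative (iii) occurs for some $w_0\neq0$.
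\end{Rem}

\begin{Rem}
One cannot replace $U$ by $u^R$ in \eqref{rate}. The second difference of $u^R$ at $x_1=\lambda_rt$ with step $\delta\sqrt t$ has size comparable to $\delta t^{-1/2}$, while that of $U$ is $O(\delta^2t^{-1/2})$ by Lemma \ref{Lem-wave}. Taking $\delta$ small gives $\norm{(U-u^R)(t)}_{L^\infty}\ge C^{-1}t^{-1/2}$ for large $t$. We also note that our theorems concern the data \eqref{ic}, as does the main theorem of \cite{HY}. An additional $L^1\cap H^1$ perturbation, allowed in \cite[Remark 1.2]{HY}, is not considered.
\end{Rem}

We describe the main ideas. The ansatz of \cite{HY} interpolates linearly between the two periodic solutions at $x_1=\pm\infty$. We use instead the whole family $P(x,t;c)$ of periodic solutions with data $c+w_0$, $c\in I$, and write $u=P(x,t;v)$. The new unknown $v$ has the planar data $U_0$. It solves \eqref{eq} up to terms that carry both a factor $\nabla v$ and an exponentially small coefficient. Such terms can be absorbed by a bounded time-dependent shift, in the spirit of the barriers of Fife and McLeod \cite{FM}. Hence $v$ stays between two translates of $U$, and \eqref{rate} follows from $\p_1U\le C/t$. To prove \eqref{profile}, we take the velocity $-\p_tU/\p_1U$ of the level sets as a coordinate. In this coordinate the diffusion coefficient is $O(t^{-2})$, which is integrable in time.

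For Theorem \ref{Thm-sharp} one has to understand when $\gamma$ vanishes. This is a backward uniqueness problem from $t=+\infty$, and it is handled by the following one-dimensional result.

\begin{Thm}[Unique continuation from $t=+\infty$]\label{Thm-uc}
Let $t_0,\kappa_0>0$ and $C_0,C_1\ge0$. Let $\Phi(x,t)$ be smooth on $\R\times[t_0,\infty)$ and bounded together with each of its derivatives. Assume that
\begin{equation}\label{uc-ineq}
|\Phi_t+f_1'(U)\Phi_x-\Phi_{xx}|\le C_0t^{-1}|\Phi_x|+C_1e^{-\kappa_0t},
\qquad \lim_{t\to\infty}t\norm{\Phi_x(t)}_{L^\infty}=0 .
\end{equation}
Then $\sup_{|x|\le Rt}|\Phi_x(x,t)|=O(e^{-\kappa t})$ for all $R>0$ and $\kappa<\kappa_0$. If $C_1=0$, then $\Phi$ is constant.
\end{Thm}

Section \ref{Sec-pre} contains the estimates on $U$ and the construction of the ansatz. Theorem \ref{Thm-uc} is proved in Section \ref{Sec-uc}. In Section \ref{Sec-proof} we derive the a priori estimates and prove Theorems \ref{Thm-main} and \ref{Thm-sharp}.

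\section{Preliminaries and ansatz}\label{Sec-pre}

We recall some standard parabolic theory; see \cite{LSU,Serre}. For bounded data, \eqref{eq} has a unique bounded solution, which satisfies Duhamel's formula and depends smoothly on the data in $L^\infty$. Each of its derivatives is bounded on $\{t\ge t_0\}$ for every $t_0>0$. Write
\[
\cN[u]=\p_tu+\dv f(u)-\Delta u .
\]
Let $u_1,u_2$ be bounded, smooth for $t>0$, and attain their data in $L^1_{\rm loc}$. If $\cN[u_1]\le0\le\cN[u_2]$, then Kato's inequality gives
\begin{equation}\label{kato}
\int (u_1-u_2)_+(x,t)\,e^{-\sqrt{1+|x|^2}}dx\le e^{Ct}\int (u_1-u_2)_+(x,0)\,e^{-\sqrt{1+|x|^2}}dx .
\end{equation}

For linear equations with bounded coefficients, the maximum principle holds among functions of at most exponential growth. We also use the \emph{interior estimate}: if $\phi_t+B\cdot\nabla\phi+B'\phi-\Delta\phi=F$ in a parabolic cylinder of fixed size, with $B,B'$ bounded, then $|\phi|+|\nabla\phi|\le C(\norm\phi_{L^2}+\norm F_{L^\infty})$ at the center of its top. Its scaled form is as follows. If $B'=0$, $B_*$ is a constant vector, and $r|B-B_*|\le K$ on
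\[
\mathcal Q=\{|x-x_*-B_*(t-t_*)|<r,\ t_*-r^2<t\le t_*\},
\]
then
\begin{equation}\label{interior}
|\nabla\phi(x_*,t_*)|\le C_K\Big(r^{-1}\sup_{\mathcal Q}|\phi|+r\sup_{\mathcal Q}|F|\Big).
\end{equation}

In one-dimensional statements we write $x$ for $x_1$. Set
\[
m=U_x,\qquad a=f_1'(U),\qquad \Lambda=-\frac{U_t}{U_x}=a-\frac{m_x}m,\qquad \cP=\p_t+a\p_x-\p_x^2 .
\]

\begin{Lem}\label{Lem-wave}
For each $t\ge0$, $\Lambda(\cdot,t)$ is an increasing diffeomorphism of $\R$ onto $(\lambda_l-2,\lambda_r+2)$, and
\begin{equation}\label{eq-Lambda}
\Lambda_t+(2\Lambda-a)\Lambda_x=\Lambda_{xx}.
\end{equation}
Moreover,
\begin{equation}\label{est-m}
0<m,\ \Lambda_x\le\frac C{1+t},\qquad |m_x|+|m_t|\le Cm,\qquad |m_x|\le \frac{C}{(1+t)^{3/2}}.
\end{equation}
\end{Lem}

\begin{proof}
The function $m\cosh^2x$ has constant positive data. It solves a linear parabolic equation whose coefficients are bounded, with all their derivatives, on bounded time intervals. On such intervals it is therefore bounded above and below by positive constants and has bounded derivatives. So $m>0$, and $\Lambda$ and its derivatives are bounded locally in time. This justifies the comparisons below.

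From $\cP m+f_1''(U)m^2=0$ and \eqref{convex} we get $m\le K/(1+t)$ for some $K$. Both $U_t$ and $m$ solve $\phi_t+(a\phi)_x=\phi_{xx}$. Their quotient then solves $h_t+(a-2m_x/m)h_x=h_{xx}$, which is \eqref{eq-Lambda}. Since $\Lambda(x,0)=f_1'(U_0)+2\tanh x$, the values of $\Lambda$ stay in $[\lambda_l-2,\lambda_r+2]$. The derivative $\mu=\Lambda_x$ solves
\begin{equation}\label{eq-mu}
\mu_t+\big((2\Lambda-a)\mu\big)_x=\mu_{xx}.
\end{equation}
Hence it is positive and its integral is conserved, which gives the range of $\Lambda$. Equation \eqref{eq-mu} also reads $\mu_t+(2\Lambda-a)\mu_x-\mu_{xx}=a_x\mu-2\mu^2$. As $a_x\le C/(1+t)$, a large multiple of $(1+t)^{-1}$ is a supersolution, and $\mu\le C/(1+t)$.

The identities $m_x=(a-\Lambda)m$ and $m_t=-(\Lambda m)_x$ give the second bound in \eqref{est-m}. Finally, $\rho=\log\frac K{(1+t)m}$ is nonnegative and $\rho_{xx}=\mu-a_x\le C/(1+t)$. Taylor's formula yields $\rho_x^2\le C\rho/(1+t)$. Therefore
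\[
|m_x|=m|\rho_x|\le C(1+t)^{-3/2}\sqrt\rho\,e^{-\rho}\le C(1+t)^{-3/2}.\qedhere
\]
\end{proof}

Next we introduce a Hopf--Cole weight for a general flux. Let
\[
V(x,t)=\frac12\int_{-\infty}^xf_1'''(U)m^2\,dy,\qquad |V|\le C\norm m_{L^\infty}\norm m_{L^1}\le\frac C{1+t}.
\]
Since $\cP a=-f_1'''(U)m^2=-2V_x$, there is a function $A$ with $A_x=a$ and $A_t=a_x-\frac12a^2-2V$. Then $\theta=e^{-A/2}$ satisfies, for every smooth $\Phi$,
\begin{equation}\label{hopf}
\theta_t-\theta_{xx}=V\theta,\qquad (\p_t-\p_x^2-V)(\theta\Phi)=\theta\,\cP\Phi .
\end{equation}
Put
\[
Q(y)=\max_{\lambda\in[\lambda_l,\lambda_r]}\Big(\frac{\lambda y}2-\frac{\lambda^2}4\Big),
\]
so that $Q(y)=y^2/4$ on $[\lambda_l,\lambda_r]$.

\begin{Lem}\label{Lem-fan}
For $x\in\R$ and $t\ge2$,
\begin{equation}\label{est-theta}
|\log\theta+tQ(x/t)|\le C\log t,\qquad ta_x\le1+Ct^{-1/2}.
\end{equation}
If $J\subset(\lambda_l,\lambda_r)$ is a compact interval, then, uniformly for $x/t\in J$,
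\begin{equation}\label{est-fan}
|x-ta|\le C_J\log t\quad(t\ge2),\qquad ta_x\to1\quad(t\to\infty).
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{hopf}, the ratio of $\theta$ to the solution of the heat equation with the same data lies between $(1+t)^{-C}$ and $(1+t)^C$. The data are comparable to $\min_{\lambda\in[\lambda_l,\lambda_r]}e^{-\lambda x/2}$. So the heat solution is at most $Ce^{-\lambda x/2+\lambda^2t/4}$ for each such $\lambda$, that is, at most $Ce^{-tQ(x/t)}$. Let $\lambda_*$ be the point of $[\lambda_l,\lambda_r]$ nearest to $x/t$. Restricting the heat integral to $|y-(x-\lambda_*t)|\le1$ gives the lower bound $C^{-1}t^{-1/2}e^{-tQ(x/t)}$. This proves the first estimate in \eqref{est-theta}.

By \eqref{est-m}, $\cP a_x+a_x^2=-(f_1'''(U)m^2)_x=O(t^{-5/2})$. For large $K$, the function $t^{-1}+Kt^{-3/2}$ is a supersolution on $t\ge1$. This proves the second estimate.

Let $z=x-ta$. Then $z(x,0)=x$ and $|\cP z|=t|f_1'''(U)|m^2\le C/(1+t)$. For $\lambda\in J$, the function $W=-\log\theta-\lambda x/2+\lambda^2t/4$ satisfies
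\[
\cP W=\tfrac14(a-\lambda)^2-V\ge-\frac C{1+t},\qquad W(x,0)\ge\sigma|x|-C,
\]
where $\sigma>0$ depends only on the distance from $J$ to $\{\lambda_l,\lambda_r\}$. Hence $\sigma|z|\le W+C+C\log(1+t)$. At $x=\lambda t$ we have $W=O(\log t)$ by \eqref{est-theta}, which proves the first part of \eqref{est-fan}. Apply this on a slightly larger interval, and use $z_{xx}=-ta_{xx}=O(t^{-1/2})$. Taylor's formula with step $t^{1/4}$ gives $1-ta_x=z_x=O(t^{-1/4}\log t)$.
\end{proof}

We turn to the ansatz. For $c\in I$, let $P(x,t;c)$ be the periodic solution of \eqref{eq} with data $c+w_0$. Subscripts $c$ denote derivatives in $c$. Let $\e=\norm{w_0}_{L^\infty}$, let $\nu$ be the first positive eigenvalue of $-\Delta$ on $\T_\Gamma$, and put $\alpha=\nu/3$.

\begin{Lem}\label{Lem-per}
Uniformly in $x\in\R^n$, $t>0$ and $c\in I$,
\begin{gather}
|P-c|\le C\e e^{-\nu t},\qquad |\nabla P|\le C\e(1+t^{-1/2})e^{-\nu t},\label{per-1}\\
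|P_c-1|+|\nabla P_c|+|P_{cc}|\le C\e e^{-\alpha t},\qquad C^{-1}\le P_c\le C .\label{per-2}
\end{gather}
Moreover, $P_c\to1$ uniformly as $t\to0$.
\end{Lem}

\begin{proof}
For $t\le1$, \eqref{per-1} follows from the maximum principle and Duhamel's formula. The flux term drops out of the energy identity for $P-c$, which has zero average. So $\norm{P-c}_{L^2}\le \norm{w_0}_{L^2}e^{-\nu t}$, and the interior estimate gives \eqref{per-1} for $t\ge1$.

The functions $g=P_c-1$ and $g=P_{cc}$ have zero average and solve
\[
g_t+\dv\big(f'(P)g+E\big)=\Delta g,\qquad g|_{t=0}=0,
\]
with $E=f'(P)-f'(c)$ and $E=f''(P)P_c^2-f''(c)$, respectively. Suppose that
\begin{equation}\label{est-E}
|E|\le C\e e^{-\alpha t},\qquad|\nabla E|\le C\e(1+t^{-1/2})e^{-\alpha t}.
\end{equation}
For $t\le1$, Duhamel's formula and Gronwall's lemma give $|g|\le C\e t^{1/2}$ and $|\nabla g|\le C\e$. The energy identity and Poincar\'e's inequality give
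\[
\frac d{dt}\norm g_{L^2}^2+\nu\norm g_{L^2}^2\le Ce^{-2\nu t}\norm g_{L^2}^2+C\norm E_{L^2}^2 .
\]
Since $2\alpha<\nu$, we get $\norm g_{L^2}\le C\e e^{-\alpha t}$, and then $|g|+|\nabla g|\le C\e e^{-\alpha t}$ by the interior estimate. Now \eqref{est-E} holds in the first case by \eqref{per-1}, and in the second case by the conclusion for the first.

Finally, $\norm{\dv f'(P)}_{L^\infty}$ is integrable on $(0,\infty)$. The maximum principle for $P_c$ gives its upper and lower bounds.
\end{proof}

Our ansatz is $P(x,t;U(x_1,t))$. More generally, for any smooth $v$ with values in $I$, the chain rule and $\cN[P(\cdot,\cdot\,;c)]=0$ give
\begin{equation}\label{chain}
\cN\big[P(x,t;v(x,t))\big]=P_c\,\big(\cN[v]-b\cdot\nabla v-q|\nabla v|^2\big).
\end{equation}
Here the coefficients are evaluated at $c=v(x,t)$, and
\begin{equation}\label{bq}
b=f'(c)-f'(P)+\frac{2\nabla P_c}{P_c},\qquad q=\frac{P_{cc}}{P_c},\qquad |b|+|q|\le C\e e^{-\alpha t}.
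\end{equation}

\section{Unique continuation from \texorpdfstring{$t=+\infty$}{infinity}}\label{Sec-uc}

In this section $\norm\cdot$ and $(\cdot,\cdot)$ refer to $L^2(\R)$. The following frequency inequality is a form of the logarithmic convexity method; see \cite{Poon,EKPV,Phung}. We include its short proof.

\begin{Lem}\label{Lem-freq}
Let $\beta(t)$ be smooth, and assume that $p=-\beta'-4\beta^2$ satisfies $p\ge0$ and $p'+16\beta p\le0$. Let $\psi$ be smooth and real, and put
\[
g=e^{\beta x^2}\psi,\qquad F=e^{\beta x^2}(\psi_t-\psi_{xx}),
\]
\[
H=\norm g^2,\qquad D=\norm{g_x}^2+p\norm{xg}^2,\qquad N=D/H .
\]
Assume that $g$, $g_t$ and their $x$-derivatives decay exponentially in $x$, locally uniformly in $t$. Then, wherever $H>0$,
\begin{equation}\label{freq}
|(\log H)'+2N|\le\frac{2\norm F}{\sqrt H},\qquad N'\le-8\beta N+\frac{\norm F^2}{2H}.
\end{equation}
If $\beta=0$ and $\kappa>0$, the same holds after adding $e^{-2\kappa t}$ to $H$ and $\kappa e^{-2\kappa t}$ to $D$.
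\end{Lem}

\begin{proof}
We have $g_t=Sg+\mathcal Ag+F$, where $S=\p_x^2-px^2$ is symmetric and $\mathcal A=-4\beta x\p_x-2\beta$ is antisymmetric. Thus $D=-(Sg,g)$ and $H'=2(Sg+F,g)$, which gives the first inequality. Integration by parts gives $(Sg,\mathcal Ag)=4\beta\norm{g_x}^2-4\beta p\norm{xg}^2$. Therefore
\[
D'=-2(Sg,Sg+F)-8\beta D+(p'+16\beta p)\norm{xg}^2 .
\]
With $Y=Sg+F/2$, it follows that
\[
H^2(N'+8\beta N)\le-2\Big(\norm Y^2-\frac{\norm F^2}4\Big)H+2\Big((Y,g)^2-\frac{(F,g)^2}4\Big)\le\frac12\norm F^2H .
\]
For the last assertion, repeat the computation for the pair $(g,e^{-\kappa t})\in L^2(\R)\oplus\R$, with $S$ acting as $-\kappa$ on the second component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-uc}]
After subtracting a constant, we may assume that $\Phi(0,t_j)\to0$ along some sequence $t_j\to\infty$. By \eqref{uc-ineq},
\begin{equation}\label{vanish}
\sup_{|x|\le Rt_j}|\Phi(x,t_j)|\to0\qquad\text{for every }R>0 .
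\end{equation}
For $\lambda\in(\lambda_l,\lambda_r)$ put $\theta_\lambda=\theta e^{\lambda x/2-\lambda^2t/4}$. We claim that
\begin{equation}\label{claim}
\norm{\theta_\lambda\Phi(t)}=O(e^{-\kappa t})\ \text{ for all }\kappa<\kappa_0,\qquad\text{and }\ \Phi\equiv0\ \text{ if }C_1=0 .
\end{equation}
In the frame moving with speed $\lambda$, the functions $a-\lambda$ and $\theta_\lambda$ play the roles of $a$ and $\theta$. So we may assume $\lambda=0\in(\lambda_l,\lambda_r)$. Choose $d>0$ with $[-4d,4d]\subset(\lambda_l,\lambda_r)$. By \eqref{est-theta},
\begin{equation}\label{theta-up}
\theta\le t^C\exp\Big(-\min\Big\{\frac{x^2}{4t},\,d|x|\Big\}\Big),\qquad t\ge2 .
\end{equation}
Let $\Psi=\theta\Phi$. Since $\theta\Phi_x=\Psi_x+\frac a2\Psi$, \eqref{hopf} and \eqref{uc-ineq} give
\begin{equation}\label{eq-Psi}
|\Psi_t-\Psi_{xx}|\le\frac Ct\big(|\Psi|+|\Psi_x|\big)+C_1\theta e^{-\kappa_0t},\qquad |\Psi|+|\Psi_x|\le C\theta .
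\end{equation}
Fix $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. In Steps 1--3 we suppose that \eqref{claim} fails and contradict \eqref{vanish}.

\medskip
\textbf{Step 1.} \emph{An exponential lower bound.} We show that, for some $K<\kappa_0$,
\begin{equation}\label{lower-1}
\norm{\Psi(t)}\ge e^{-Kt}\qquad\text{for all large }t .
\end{equation}
Let first $C_1>0$. For $0<\kappa<\kappa_0$, apply Lemma \ref{Lem-freq} with $\beta=0$, $\psi=\Psi$ and $H=\norm\Psi^2+e^{-2\kappa t}$. By \eqref{theta-up} and \eqref{eq-Psi}, $\norm F^2\le Ct^{-2}(H+D)$. Hence $\log(1+N)+C/t$ is nonincreasing, $N$ has a finite limit $N_\infty$, and $H=e^{-2N_\infty t+o(t)}$. If $N_\infty\ge\kappa$ for every $\kappa<\kappa_0$, then \eqref{claim} holds. So $N_\infty<\kappa$ for some $\kappa$, and \eqref{lower-1} holds with $K=\kappa$.

If $C_1=0$, start from a time at which $\Psi\neq0$ and take $H=\norm\Psi^2$. The same inequalities bound $N$ and $|(\log H)'|$ as long as $H>0$. So $H$ never vanishes, and \eqref{lower-1} holds for some $K$. In this case we are free to take $\kappa_0>K$.

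\medskip
\textbf{Step 2.} \emph{A subexponential lower bound.} We show that, for each $\eta\in(0,d)$,
\begin{equation}\label{lower-2}
\int_{|x|\le\eta t}\Phi^2\,dx\ge e^{-o(t)}\qquad\text{as }t\to\infty .
\end{equation}
Choose $R\ge4d$ with $dR/2>K$, and let $\sigma=d/(4R)\le1/16$. Apply Lemma \ref{Lem-freq} with
\[
\beta=\sigma/t,\qquad p=\sigma(1-4\sigma)/t^2,\qquad \psi=\zeta\big(x/(Rt)\big)\Psi .
\]
Its hypotheses hold because $p'+16\beta p=(16\sigma-2)p/t$. On the support of $\psi$ we have $|2\beta x|\le d$ and
\begin{equation}\label{weight}
e^{\beta x^2}\theta\le t^C\exp\Big(-\frac12\min\Big\{\frac{x^2}{4t},\,d|x|\Big\}\Big).
\end{equation}
By \eqref{theta-up} and \eqref{lower-1}, $\norm g\ge\frac12e^{-Kt}$ for large $t$. The derivatives of the cutoff are supported in $|x|\ge Rt$. So \eqref{eq-Psi} and \eqref{weight} give, for large $t$,
\[
\norm F\le\frac Ct\big(\norm g+\norm{g_x}\big)+t^C\big(e^{-\kappa_0t}+e^{-dRt/2}\big)\le\frac {C'}t\sqrt{H+D}.
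\]
Thus $N'\le-8\sigma N/t+Ct^{-2}(1+N)$, which implies $N\to0$. By \eqref{freq}, $\log H=o(t)$. By \eqref{weight}, the region $|x|\ge\eta t$ contributes an exponentially small amount to $H$, while $|g|\le t^C|\Phi|$ everywhere. This proves \eqref{lower-2}.

\medskip
\textbf{Step 3.} \emph{A positive lower bound.} We use the variables $y=x/t$, $s=-1/t$ of the Appell transformation, in which $t=+\infty$ becomes $s=0$. The function $Z(y,s)=\Phi(x,t)$ satisfies
\[
Z_s-Z_{yy}=t^2\cP\Phi+(x-ta)Z_y,\qquad Z_y=t\Phi_x .
\]
So $Z$ and $Z_y$ are bounded. By \eqref{uc-ineq} and \eqref{est-fan}, for $|y|\le2d$ and small $|s|$,
\[
|Z_s-Z_{yy}|\le C\big|\log|s|\big|\,|Z_y|+C_1s^{-2}e^{-\kappa_0/|s|}.
\]
We now use a shifted Gaussian weight, as in \cite{Phung}. For small $\delta>0$, apply Lemma \ref{Lem-freq} in the variables $(y,s)$ on $-2\delta\le s<0$, with
\[
\beta=-\frac1{8(\delta-s)},\qquad p=4\beta^2,\qquad\psi=\zeta(y/d)Z .
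\]
Here $p'+16\beta p=0$ and $\norm{e^{\beta y^2}\psi_y}^2=\norm{g_y-2\beta yg}^2\le2D$. Also $e^{2\beta y^2}\le e^{-d^2/(12\delta)}$ for $|y|\ge d$. Consequently
\begin{equation}\label{F-3}
\norm F^2\le\omega(s)\big(D+e^{-c_0/\delta}\big),\qquad\omega(s)=C\log^2|s|,
\end{equation}
with $C$ and $c_0>0$ independent of $\delta$. Note that $\int_{-2\delta}^0\omega\,ds\to0$ as $\delta\to0$.

On $[-2\delta,-\delta]$, \eqref{lower-2} gives $H\ge e^{-\eta^2/(8\delta)-o(1/\delta)}$ for every $\eta\in(0,d)$. Since $H$ is also bounded above,
\begin{equation}\label{H-3}
\sup_{[-2\delta,-\delta]}|\log H|=o(1/\delta)\qquad\text{as }\delta\to0 .
\end{equation}
Let $[-2\delta,s_*)$, $s_*\le0$, be the maximal interval on which $H>e^{-c_0/\delta}$. By \eqref{H-3}, $s_*>-\delta$ for small $\delta$. On this interval, \eqref{freq} and \eqref{F-3} yield
\[
\big(\log(1+N)\big)'\le\frac1\delta+\omega,\qquad N-1-\omega\le-(\log H)'\le3N+1+\omega .
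\]
The lower bound for $-(\log H)'$ and \eqref{H-3} give $\int_{-2\delta}^{-\delta}N\,ds=o(1/\delta)$. So $N=o(\delta^{-2})$ at some point of $[-2\delta,-\delta]$. By the first inequality, $N=o(\delta^{-2})$ on all of $[-\delta,s_*)$. The upper bound for $-(\log H)'$ now gives $\log H\ge-o(1/\delta)$ there.

For a sufficiently small $\delta$, this forces $s_*=0$. Thus $H>e^{-c_0/\delta}$ on $[-\delta,0)$. But $H(-1/t_j)\to0$ by \eqref{vanish}. This contradiction proves \eqref{claim}.

\medskip
\textbf{Step 4.} \emph{Removal of the weight.} Let $R,\eta>0$. By the definition of $Q$ and compactness, there are finitely many $\lambda_i\in(\lambda_l,\lambda_r)$ such that
\[
\min_i\big(Q(y)-\lambda_iy/2+\lambda_i^2/4\big)\le\eta\qquad\text{for }|y|\le R+1 .
\]
By \eqref{est-theta}, $\max_i\theta_{\lambda_i}\ge t^{-C}e^{-\eta t}$ for $|x|\le(R+1)t$. As $\eta$ is arbitrary, \eqref{claim} shows that the $L^2$ norm of $\Phi$ on this interval is $O(e^{-\kappa t})$ for every $\kappa<\kappa_0$. Since each $x$-derivative of $\Phi$ is bounded, interpolation on unit intervals gives the pointwise bound for $\Phi_x$, with an arbitrarily small loss in $\kappa$.
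\end{proof}

\section{A priori estimates and proofs}\label{Sec-proof}

\begin{Thm}[A priori estimates]\label{Thm-apriori}
The solution of \eqref{eq}, \eqref{ic} has the form $u(x,t)=P(x,t;v(x,t))$, where $v$ is smooth for $t>0$ and
\begin{equation}\label{trap}
U(x_1-M,t)\le v(x,t)\le U(x_1+M,t),\qquad M=C\e .
\end{equation}
The difference $\phi=v-U$ satisfies
\begin{equation}\label{est-phi}
|\phi|\le C\e\, m\quad(t>0),\qquad|\nabla\phi|\le C\min\{m,\,t^{-3/2}\}\quad(t\ge2).
\end{equation}
\end{Thm}

\begin{proof}
\textbf{Step 1.} Let $v^\pm=U(x_1\pm\tau(t),t)$ with $\tau(t)=K\e\int_0^te^{-\alpha s}ds$. Then $\cN[v^\pm]=\pm\tau'\p_1v^\pm$ and $0<\p_1v^\pm\le C$. By \eqref{chain} and \eqref{bq}, for large $K$,
\[
\pm\cN\big[P(x,t;v^\pm)\big]\ge P_c\,\p_1v^\pm\,\big(\tau'-|b|-|q|\,\p_1v^\pm\big)\ge0 .
\]
Since $P_c\to1$ uniformly as $t\to0$, both functions $P(x,t;v^\pm)$ attain the data $U_0+w_0$ in $L^1_{\rm loc}$. By \eqref{kato},
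\[
P(x,t;v^-)\le u(x,t)\le P(x,t;v^+).
\]
As $P_c>0$, the equation $u=P(x,t;v)$ defines a smooth $v$ with $v^-\le v\le v^+$. This proves \eqref{trap}. The bound $|\phi|\le C\e m$ follows from $|m_x|\le Cm$.

\medskip
\textbf{Step 2.} By \eqref{chain},
\begin{equation}\label{eq-v}
\cN[v]=b\cdot\nabla v+q|\nabla v|^2 .
\end{equation}
The gradient $\nabla v=(\nabla u-\nabla P)/P_c$ is bounded for $t\ge1$. With $B=f'(v)-b-q\nabla v$ we therefore have, for $t\ge1$,
\[
\phi_t+B\cdot\nabla\phi-\Delta\phi=(a-B_1)m,\qquad|B-f'(U)|\le C/t .
\]
Fix $(x_*,t_*)$ with $t_*\ge2$. First apply \eqref{interior} with $r=1$ and $B_*=0$. By \eqref{est-m}, all values of $m$ on this cylinder are comparable. Hence $|\nabla\phi|\le Cm$ at $(x_*,t_*)$.

Next let $U_*$ be the value of $U$ at $(x_*,t_*)$, and take $r=\sqrt{t_*/2}$ and $B_*=f'(U_*)$. Along the axis of $\mathcal Q$,
\[
\Big|\frac{dU}{dt}\Big|=\big|(f_1'(U_*)-a)m+m_x\big|\le Ct_*^{-1}|U-U_*|+Ct_*^{-3/2}.
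\]
So $|U-U_*|\le Ct_*^{-1/2}$ on the axis by Gronwall's lemma, and on all of $\mathcal Q$ because $m\le C/t_*$. Thus $r|B-B_*|\le C$, and \eqref{interior} gives
\[
|\nabla\phi(x_*,t_*)|\le C\big(t_*^{-1/2}t_*^{-1}+t_*^{1/2}t_*^{-2}\big)\le Ct_*^{-3/2}.\qedhere
\]
\end{proof}

\begin{Rem}
For $\Gamma=\Z^n$, \eqref{est-phi} also gives
\[
\norm{u-P(\cdot,t;U)}_{L^p(\R\times\T^{n-1})}\le C\e(1+t)^{-1+1/p},\qquad1\le p\le\infty .
\]
This exponent is twice the one obtained in \cite{HY} for the ansatz used there. Also, the proof of \eqref{trap} uses only that $\p_1U$ is positive and bounded. So \eqref{trap} holds for every smooth flux, convex or not.
\end{Rem}

The quotient $\phi/m$ is governed by the linear operator
\[
L=\p_t+(2\Lambda-a)\p_1+\sum_{i=2}^nf_i'(U)\p_i-\Delta ,
\]
whose coefficients are bounded and independent of $x'$. Indeed, for smooth $h$ and $G$,
\begin{equation}\label{L-id}
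mLh=\p_t(mh)+\dv\big(f'(U)mh\big)-\Delta(mh),\qquad L[G(\Lambda)]=-G''(\Lambda)\Lambda_x^2 .
\end{equation}

\begin{Lem}\label{Lem-linear}
Let $T\ge2$, and let $\tilde h$ be the bounded solution of $L\tilde h=0$ for $t>T$ with real data
\begin{equation}\label{trig}
\tilde h(x,T)=h_0(x_1)+\sum_{j=1}^{j_0}h_j(x_1)e^{i\eta_j\cdot x'},\qquad h_j\in C_c^\infty(\R),\quad\eta_j\in\R^{n-1}\setminus\{0\}.
\end{equation}
Then $\norm{(\tilde h-G(\Lambda))(t)}_{L^\infty}\to0$ as $t\to\infty$, for some Lipschitz function $G$.
\end{Lem}

\begin{proof}
The modes evolve separately. For $j\ge1$, the coefficient $h_j(x_1,t)$ solves a one-dimensional equation whose zero-order coefficient has real part $|\eta_j|^2$. The maximum principle for $|h_j|^2$ gives $|h_j|\le Ce^{-|\eta_j|^2t}$.

The derivative $\p_1h_0$ solves the linear equation \eqref{eq-mu}, as does $\Lambda_x$. For some $K$ we have $|\p_1h_0|\le K\Lambda_x$ at $t=T$, and hence for all $t\ge T$. By Lemma \ref{Lem-wave}, $h_0(\cdot,t)=G^t(\Lambda(\cdot,t))$ with a $K$-Lipschitz function $G^t$ on $(\lambda_l-2,\lambda_r+2)$. Extend $G^t$ continuously to $\R$ by constants.

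Let $G^{s,\delta}$ be a mollification of $G^s$ at scale $\delta$. By \eqref{L-id} and \eqref{est-m}, $|L[G^{s,\delta}(\Lambda)]|\le CK\delta^{-1}t^{-2}$. The maximum principle for $h_0-G^{s,\delta}(\Lambda)$ gives
\[
\norm{G^t-G^s}_{L^\infty}\le2K\delta+\frac{CK}{\delta s},\qquad t\ge s\ge T .
\]
Taking $\delta=s^{-1/2}$ shows that $G^t$ converges uniformly as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
By \eqref{per-1}, $|u-v|\le C\e e^{-\nu t}$. So \eqref{rate} follows from \eqref{est-phi} and \eqref{est-m}, and it suffices to prove \eqref{profile} with $v$ in place of $u$.

\medskip
\textbf{Step 1.} The function $h=\phi/m$ is bounded. By \eqref{eq-v} and \eqref{L-id},
\begin{align*}
mLh={}&-\big(f'(v)-f'(U)\big)\cdot\nabla\phi-\big(f_1'(v)-f_1'(U)-f_1''(U)\phi\big)m\\
&+b\cdot\nabla v+q|\nabla v|^2 .
\end{align*}
By \eqref{est-phi}, the first term is $O(mt^{-3/2})$, the second is $O(mt^{-2})$, and the last two are $O(me^{-\alpha t})$. Hence
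\begin{equation}\label{Lh}
|Lh|\le Ct^{-3/2},\qquad t\ge2 .
\end{equation}

\medskip
\textbf{Step 2.} Fix $T\ge2$. For $\xi\in\T_\Gamma$, let $u^\xi$ and $h^\xi$ correspond to the perturbation $w_0(\cdot+\xi)$. By \eqref{kato} and the uniform gradient bound, $u^\xi(x,T)$ is continuous in $(x,\xi)$. The associated periodic family is $P(x+\xi,t;c)$, and $P_c\ge C^{-1}$. So $\mathcal H(x_1,\xi)=h^\xi((x_1,0),T)$ is continuous on $\R\times\T_\Gamma$. Translation invariance in $x'$ gives $h(x,T)=\mathcal H(x_1,(0,x'))$.

Let $J_0=[\lambda_l-\frac12,\lambda_r+\frac12]$. Choose a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $J_0$ and $\chi=1$ outside $[\lambda_l-1,\lambda_r+1]$. By Lemma \ref{Lem-wave}, $(1-\chi(\Lambda(x_1,T)))\mathcal H(x_1,\xi)$ has compact support. It can be approximated uniformly by real trigonometric polynomials in $\xi$ with coefficients in $C_c^\infty(\R)$. Hence there are data of the form \eqref{trig} such that
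\[
|h-\tilde h|\le C\chi(\Lambda)+T^{-1}\qquad\text{at }t=T,
\]
with $C$ independent of $T$. Since $|L[\chi(\Lambda)]|\le Ct^{-2}$, \eqref{Lh} and the maximum principle give
\[
|h-\tilde h|\le C\chi(\Lambda)+CT^{-1/2}\qquad\text{for all }t\ge T .
\]
By Lemma \ref{Lem-linear}, there is a continuous $G_T$ with
\[
\limsup_{t\to\infty}\ \sup_{\{x:\,\Lambda\in J_0\}}|h-G_T(\Lambda)|\le CT^{-1/2}.
\]
As $\Lambda(\cdot,t)$ takes every value in $J_0$, the family $G_T$ is Cauchy in $C(J_0)$ as $T\to\infty$. Its limit $G$ satisfies
\begin{equation}\label{conv-h}
\sup_{\{x:\,\Lambda\in J_0\}}|h-G(\Lambda)|\to0\qquad\text{as }t\to\infty .
\end{equation}

\medskip
\textbf{Step 3.} Define $\gamma=G\circ f_1'$ on $I$, so that $\gamma(U)=G(a)$. Where $tm\ge t^{-1/4}$, we have $|\Lambda-a|=|m_x|/m\le Ct^{-1/4}$. On this set $h-\gamma(U)\to0$ uniformly by \eqref{conv-h}, and $tm$ is bounded. Elsewhere, $tm|h-\gamma(U)|\le Ct^{-1/4}$. This proves \eqref{profile}. Consequently
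\[
t\norm{(u-U)(t)}_{L^\infty}=\sup_{x_1}\frac{|\gamma(U)|}{f_1''(U)}\,ta_x+o(1).
\]
By \eqref{est-theta}, the upper limit is at most $\max_I|\gamma|/f_1''$. For $c\in(\ub_l,\ub_r)$, \eqref{est-fan} shows that $U\to c$ and $ta_x\to1$ along $x_1=f_1'(c)t$. This gives the matching lower limit and proves \eqref{ell}.
\end{proof}

From now on $\Gamma=\Z^n$, so that $\nu=4\pi^2$ and $u$ is periodic in $x'$. Let $\av\cdot$ denote the average over $x'\in\T^{n-1}$; for $n=1$ it is the identity. Exponential decay of $u-\av u$ is known in related settings, see \cite{HX}. We need it with an almost sharp exponent.

\begin{Lem}\label{Lem-modes}
For every $\kappa<\nu$, $\norm{(u-\av u)(t)}_{L^\infty}\le C_\kappa e^{-\kappa t}$.
\end{Lem}

\begin{proof}
For $j\ge2$, the function $\psi=\p_ju$ satisfies $\av\psi=0$ and $\psi_t+\dv(f'(u)\psi)=\Delta\psi$. Let $\rho(x_1)=1/\cosh(\delta(x_1-y))$ with $y\in\R$ and $0<\delta<1$. Integration over $\R\times\T^{n-1}$ gives
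\[
\frac d{dt}\int\psi^2\rho+2\int|\nabla\psi|^2\rho=\int\psi^2\big(\rho''+f_1'(u)\rho'-\rho\dv f'(u)\big).
\]
For $t\ge2$ we have $|\nabla u|\le|\nabla P|+P_c|\nabla v|\le C/t$. So the right side is at most $C(\delta+t^{-1})\int\psi^2\rho$. Poincar\'e's inequality in $x'$ gives $\int|\nabla\psi|^2\rho\ge\nu\int\psi^2\rho$. For small $\delta$ we obtain $\int\psi^2\rho\le C_\kappa e^{-2\kappa t}$, uniformly in $y$. The interior estimate then gives $|\psi|\le C_\kappa e^{-\kappa t}$ for $t\ge3$, and the lemma follows.
\end{proof}

The next lemma says that the far field generically contains the slowest mode in the $x_1$ direction. For periodic $g$, write $\widehat g=\int_{\T^n}g\,e^{-2\pi ix_1}dx$. Let $w=P(\cdot,\cdot\,;\ub_r)-\ub_r$ and $\varrho=\nu+2\pi i\lambda_r$.

\begin{Lem}\label{Lem-generic}
The limit $\mathfrak a(w_0)=\lim_{t\to\infty}e^{\varrho t}\widehat w(t)$ exists. For $X$ as in Theorem \ref{Thm-sharp}, the set $\{w_0\in X:\mathfrak a(w_0)\ne0\}$ is open and dense.
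\end{Lem}

\begin{proof}
Equation \eqref{eq} gives $|\widehat w'+\varrho\widehat w|\le C\norm w_{L^2}^2\le Ce^{-2\nu t}$. So the limit exists, uniformly on bounded subsets of $X$. Thus $\mathfrak a$ is continuous and the set is open.

Let $\psi_0$ be a real trigonometric polynomial of zero average. The derivative $\psi$ of $w$ with respect to $w_0$ in the direction $\psi_0$ solves
\[
\psi_t+\dv(f'(P)\psi)=\Delta\psi,\qquad\psi|_{t=0}=\psi_0 .
\]
Since $\norm{\dv f'(P)}_{L^\infty}$ is integrable in time, the energy identity gives
\[
\norm{\psi(t)}_{L^2}\le Ce^{-\nu(t-T)}\norm{\psi(T)}_{L^2},\qquad t\ge T\ge0 .
\]
Moreover $|\widehat\psi'+\varrho\widehat\psi|\le C\norm w_{L^2}\norm\psi_{L^2}$. Hence $e^{\varrho t}\widehat\psi(t)$ converges, uniformly for bounded $w_0$. Its limit is therefore the directional derivative $\mathfrak a'(w_0)\psi_0$, and
\begin{equation}\label{da}
\big|\mathfrak a'(w_0)\psi_0-e^{\varrho T}\widehat\psi(T)\big|\le C_2\norm{\psi(T)}_{L^2},
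\end{equation}
with $C_2$ independent of $T$ and $\psi_0$.

Fix $T>0$ with $e^{\nu T}>4C_2$. The functions $\psi(T)$ are dense among the real $L^2$ functions of zero average. Indeed, let $\varphi_T$ have zero average and be orthogonal to all of them. Solve
\[
\varphi_t+f'(P)\cdot\nabla\varphi+\Delta\varphi=0\quad(0<t<T),\qquad\varphi(T)=\varphi_T .
\]
By duality, $\varphi(0)$ is constant. Backward uniqueness holds on the torus for the heat equation with a bounded drift \cite{LM}. Applied in reversed time to $\varphi-\varphi(0)$, it shows that $\varphi$ is constant. So $\varphi_T=0$.

We can thus choose $\psi(T)$ so close to $\cos2\pi x_1$ that $|\widehat\psi(T)|\ge\frac14$ and $\norm{\psi(T)}_{L^2}\le1$. Then $\mathfrak a'(w_0)\psi_0\ne0$ by \eqref{da}. Since $w_0$ is arbitrary, $\mathfrak a$ cannot vanish identically on a nonempty open subset of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-sharp}]
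Assume that $\ell(w_0)=0$. Let $\Phi_0(x_1)$ be a primitive of $\av{w_0}$. It is periodic and Lipschitz. Define $\Phi(x_1,t)$ by Duhamel's formula for
\[
\Phi_t-\Phi_{xx}=f_1(U)-\av{f_1(u)},\qquad\Phi|_{t=0}=\Phi_0 .
\]
Then $\Phi_x=\av u-U$, and so $t\norm{\Phi_x}_{L^\infty}\to0$. The equation can be written as
\[
\cP\Phi+r\Phi_x=f_1(\av u)-\av{f_1(u)},\qquad r=\int_0^1\big(f_1'(U+s\Phi_x)-a\big)\,ds,
\]
where $|r|\le C/(1+t)$ by \eqref{rate}. By Taylor's formula and Lemma \ref{Lem-modes},
\[
\big|f_1(\av u)-\av{f_1(u)}\big|\le C\norm{u-\av u}_{L^\infty}^2\le C_{\kappa_0}e^{-\kappa_0t}\qquad\text{for every }\kappa_0<2\nu .
\]
The maximum principle shows that $\Phi$ is bounded. So Theorem \ref{Thm-uc} applies for every $t_0>0$ and every $\kappa_0\in(0,2\nu)$.

If $w_0$ depends only on $x_1$, then $u=\av u$ and we may take $C_1=0$. Then $\Phi$ is constant for $t>0$, so $u=U$ and $w_0=0$. This proves (i).

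In general, Theorem \ref{Thm-uc} gives
\begin{equation}\label{mean}
\sup_{|x_1|\le Rt}|\av u-U|=O(e^{-\kappa t})\qquad\text{for all }R>0,\ \kappa<2\nu .
\end{equation}
Since $\cP U=0$, comparison gives $\ub_r-U\le Ce^{-2x_1+Kt}$ and $U-\ub_l\le Ce^{2x_1+Kt}$ for some $K$. By \eqref{trap} and $P_c\le C$, there is thus an $R_0>0$ such that
\begin{equation}\label{far}
|u-P(x,t;\ub_r)|+|U-\ub_r|\le Ce^{-2\nu t}\qquad\text{for }x_1\ge R_0t .
\end{equation}
The same holds with $\ub_l$ for $x_1\le-R_0t$. Now (iii) follows from \eqref{mean} and Lemma \ref{Lem-modes} for $|x_1|\le R_0t$, and from \eqref{far} and \eqref{per-1} for $|x_1|\ge R_0t$.

Finally, for $t\ge1$ both \eqref{mean} and \eqref{far} apply on the full period $R_0t\le x_1\le R_0t+1$. They give $\widehat w(t)=O(e^{-3\nu t/2})$, and hence $\mathfrak a(w_0)=0$. Therefore $\ell>0$ on the open dense set of Lemma \ref{Lem-generic}, which proves (ii).
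\end{proof}

\end{document}
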